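\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Cat}{Cat}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The number of real osculating polynomial curves and\\
counterexamples to the H\"ollig--Koch conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rababah, and H\"ollig and Koch, conjectured that a generic smooth curve in
$\R^d$ can be interpolated by polynomial curves of degree $n$ with
approximation order $n+1+\lfloor (n-1)/(d-1)\rfloor$. We show that the
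conjecture is false in every odd dimension $d\ge3$: in degree $n=2d-1$ it
fails on an open set of curves, around a curve that we give explicitly. We
prove the conjecture in all other cases with $n\le 3d-3$. In degree $2d-1$ a
curve has $\binom{2d-1}{d}$ complex osculating polynomial curves of the
conjectured order. The signed number of real ones is, up to sign, a Catalan
number for even $d$, and it is zero for odd $d$.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification.}
14N10, 14P05, 41A25, 65D05, 65D17.

\noindent{\bf Key words.} Geometric Hermite interpolation, approximation
order, H\"ollig--Koch conjecture, osculating curves, topological degree,
Wronski map.

\section{Introduction}

This paper treats two related questions: how well a smooth curve can be
approximated by polynomial curves of a given degree, and how many real
polynomial curves osculate it to the highest order. We begin with notation.
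Let $d\ge2$, and let $f=(f_1,\dots,f_d)$ be a $C^\infty$ curve in $\R^d$,
defined near $0\in\R$. It is \emph{nondegenerate} if $f'(0),\dots,f^{(d)}(0)$
are linearly independent. Its \emph{$k$-jet} is $(f'(0),\dots,f^{(k)}(0))$. A
property holds for \emph{generic} $f$ if it holds whenever some jet of fixed
order avoids a proper algebraic subset. A \emph{polynomial curve of degree
$n$} is a map $p:\R\to\R^d$ whose components are polynomials of degree at
most $n$. We write $[x^k]g$ for the $k$-th Taylor coefficient of $g$, and
$\Cat(k)=\frac1{k+1}\binom{2k}{k}$.

We say that \emph{order $m$ is attained for $f$ in degree $n$} if there are
$h_0,C>0$ with the following property. For all $0<h\le h_0$ and all nodes
$x_1,\dots,x_m\in[-h,h]$, there are a polynomial curve $p$ of degree $n$ and a
smooth function $\psi$ with $\psi'>0$ such that $p\circ\psi$ interpolates $f$
at the nodes and
\[
|p(\psi(x))-f(x)|\le Ch^m\qquad\text{for }|x|\le h .
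\]
Repeated nodes are understood in the sense of Hermite.

In the classical case $\psi(x)=x$ one obtains order $n+1$. De Boor, H\"ollig
and Sabin \cite{BHS} discovered that the freedom to reparametrize raises the
order of planar cubics from $4$ to $6$. In general, polynomial curves of
degree $n$ depend on $d(n+1)-2$ parameters, up to affine changes of the
variable, and each interpolated point imposes $d-1$ conditions. This suggests
the order
\begin{equation}\label{mnd}
m(n,d)=n+1+\Big\lfloor\frac{n-1}{d-1}\Big\rfloor .
\end{equation}
The conjecture of Rababah \cite{Ra93,Ra95} and of H\"ollig and Koch
\cite{HK}, usually named after the latter, asserts that this order is attained
under generic assumptions on $f$.

Most earlier work concerns the plane. Degrees up to five are treated in
\cite{JKKZ}, and interpolation of discretely convex data in every degree in
\cite{Ko}. Brysiewicz \cite{Br} counted the complex osculating curves in the
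plane, and deduced by parity that a real one exists generically when $n$ is
squarefree. For $d\ge3$ there are results for space cubics \cite{HK}, for
space quartics \cite{XS} and for $n=d$ \cite{KZ}. In each of these cases
$m(n,d)=n+2$. A general framework was given by M{\o}rken and Scherer
\cite{MS}. We know of no earlier counterexample.

The smallest degree in which \eqref{mnd} predicts a gain of two orders is
$n=2d-1$, where $m(n,d)=2d+2$. Our first main result disproves the conjecture
there.

\begin{theo}\label{main1}
Let $d\ge3$ be odd, and let
\begin{equation}\label{curve}
f^*(x)=\big(x,\;x^2-x^{2d},\;x^3+\kappa x^{2d+1},\;x^4,\dots,x^d\big),
\qquad \kappa=\frac{3(d+1)}{4d^2-6d-1}.
\end{equation}
Let $f$ be any smooth curve whose $(2d+1)$-jet is sufficiently close to that
of $f^*$. Then there are $c,h_0>0$ such that
\begin{equation}\label{lower}
\max_{x\in J}\dist\big(f(x),p(\R)\big)\ge c\,|J|^{2d+1}
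\end{equation}
for every closed interval $J\subset[-h_0,h_0]$ and every polynomial curve $p$
of degree $2d-1$.
\end{theo}

No regularity or interpolation condition is imposed on $p$ in \eqref{lower}.
The bound holds on an open set of jets, so no genericity assumption can
restore the conjecture. Our second main result shows that these are the only
exceptions in the whole range where \eqref{mnd} predicts a gain of at most two
orders.

\begin{theo}\label{main2}
Let $d\ge2$ and $1\le n\le3d-3$, and let $f$ be nondegenerate.
\begin{enumerate}
\item If $n\ne2d-1$ or $d$ is even, then order $m(n,d)$ is attained for $f$ in
degree $n$.
\item If $n=2d-1$ and $d$ is odd, then order $m(n,d)-1$ is attained. Hence the
exponent in \eqref{lower} is sharp.
\end{enumerate}
\end{theo}

The role of the parity of $d$ is explained by an enumerative statement. An
\emph{osculant} of $f$ of degree $n$ and order $m$ is a polynomial curve $p$
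of degree $n$ such that
\[
p(t)=f(\varphi(t))+O(t^m)\quad\text{for some }\varphi(t)=t+O(t^2).
\]
This is a condition on Taylor series, so it makes sense for complex $p$ and
$\varphi$ as well.

\begin{theo}\label{main3}
A nondegenerate curve in $\R^d$ has exactly $\binom{2d-1}{d}$ complex
osculants of degree $2d-1$ and order $2d+2$, counted with multiplicity. For a
generic curve all of them are simple. The sum of the local degrees of the real
ones is $\pm\Cat(d/2-1)$ if $d$ is even, and $0$ if $d$ is odd.
\end{theo}

Multiplicities and local degrees refer to the equations \eqref{E} below. The
proofs reduce these equations to the twisted Wronskian $UV'-\alpha U'V$ of two
polynomials, where $\alpha=1+\frac1{2d}$. Eremenko and Gabrielov \cite{EG}
found the same Catalan numbers, and the same dependence on parity, for the
real degree of the ordinary Wronski map. Their complex count is different, and
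we do not use their result.

The paper is organized as follows. In \S2 we recall some facts on weighted
homogeneous systems and write the osculation equations in suitable
coordinates. In \S3 we count the complex osculants. \S4 contains the proof of
Theorem \ref{main1}, and a short independent computation for $d=3$. In \S5 we
finish the proof of Theorem \ref{main3}, and in \S6 we prove Theorem
\ref{main2}.

\section{Weighted homogeneous systems and osculation}

\subsection{Leading parts}

Give the variables $y_1,\dots,y_M$ positive integer weights $w_1,\dots,w_M$.
Let $F=(F_1,\dots,F_N)$ be a polynomial map such that each $F_i$ is the sum of
a weighted homogeneous polynomial $F_i^\circ$ of weight $e_i>0$ and of terms
of lower weight. We call $F^\circ$ the \emph{leading part} of $F$. A zero of a
map is \emph{regular} if the differential there is surjective.

When $M=N$, an isolated real zero of a real map has a local degree. At a
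regular zero it is the sign of the Jacobian. If $F^\circ$ vanishes only at the
origin, then $\deg F^\circ$ denotes its local degree there.

The next lemma is standard. Its first part is the linearization argument known
from Wang's work on pole placement \cite{Wa}.

\begin{lemma}\label{lead}
Let $F$ have real coefficients.
\begin{enumerate}
\item If $F^\circ$ has a regular real zero, then so does $F$.
\item Let $M=N$, and assume that $F^\circ$ has no nonzero complex zero. Then
the complex zeros of $F$ are bounded, uniformly when the coefficients of the
lower terms are bounded. Their number, with multiplicity, is
$\prod e_i/\prod w_i$. The local degrees of the real zeros add up to
$\deg F^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F^\lambda_i(y)=\lambda^{e_i}F_i(\lambda^{-w_1}y_1,\dots,\lambda^{-w_M}y_M)$.
This is a polynomial in $(\lambda,y)$, with $F^0=F^\circ$ and $F^1=F$. A
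regular real zero of $F^0$ persists for small $\lambda>0$, and rescaling gives
one of $F$. This proves part 1.

In part 2, an unbounded sequence of zeros could be rescaled to the compact set
$\max|y_i|^{1/w_i}=1$, where it would accumulate at a zero of $F^\circ$. So
the zeros are uniformly bounded, and hence finite in number. It follows that
the complex count and the real signed count are constant along $F^\lambda$,
$0\le\lambda\le1$. The multiplicity of $F^\circ$ at the origin is
$\prod e_i/\prod w_i$, by the substitution $y_i=z_i^{w_i}$ and B\'ezout's
theorem.
\end{proof}

\subsection{From osculants to interpolants}

Let $\varphi(t)=t+\varphi_2t^2+\dots+\varphi_{m-1}t^{m-1}$. The osculants of a
nondegenerate curve $f$ correspond bijectively to the solutions $\varphi$ of
\begin{equation}\label{E}
E(\varphi):=\big([t^N]\,f_j(\varphi(t))\big)_{1\le j\le d,\ n<N<m}=0 .
\end{equation}
We pass from osculation to interpolation by divided differences, as in
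\cite{MS}.

\begin{lemma}\label{interp}
Let $m>n+1$. Assume that $E$ has a regular real zero, or that \eqref{E} is a
square system with an isolated real zero of nonzero local degree. Then order
$m$ is attained for $f$ in degree $n$.
\end{lemma}

\begin{proof}
The first case reduces to the second on restricting $\varphi$ to a suitable
affine subspace. Let $\mathcal B$ be a small closed ball around the zero. All
$\varphi\in\mathcal B$ are invertible on a fixed neighborhood of $0$, with
inverses $\psi$ whose derivatives are positive and uniformly bounded. For
nodes $\mathbf x=(x_1,\dots,x_m)$ near $0$, put $t_i=\psi(x_i)$ and consider
the divided differences
\[
E^{\mathbf x}(\varphi)=\big([t_1,\dots,t_{N+1}](f\circ\varphi)\big)_{n<N<m}.
\]
They are continuous in $(\mathbf x,\varphi)$, and $E^{0}=E$. Since the local
degree is nonzero, $E^{\mathbf x}$ has a zero $\varphi\in\mathcal B$ for all
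small $\mathbf x$. By Newton's formula, the polynomial $p$ that interpolates
$f\circ\varphi$ at $t_1,\dots,t_m$ then has degree at most $n$. The error is
$[t_1,\dots,t_m,t](f\circ\varphi)\prod_i(t-t_i)$, which is $O(h^m)$ uniformly
for $t\in\psi([-h,h])$.
\end{proof}

\subsection{A change of coordinates}\label{coord}

Let $n\ge d$ and $m=n+3$. After an invertible affine map of $\R^d$, which
depends continuously on $f(0)$ and on the jet, a nondegenerate curve satisfies
\begin{equation}\label{normal}
f_j(x)=x^j+O(x^{d+1}),\qquad j=1,\dots,d .
\end{equation}
Put
\[
r=n-d,\qquad \eps=\frac1{n+1},\qquad \alpha=1+\eps,\qquad \mu=1-r\eps .
\]
Let $\psi$ be the inverse series of $\varphi$, and define
\[
\hat U(x)=\big(x/\psi(x)\big)^{n+1}=\sum_k\hat U_kx^k,\qquad
\hat V=\hat U^\alpha=\sum_k\hat V_kx^k .
\]
Then $\hat U_k$ is $(n+1)\varphi_{k+1}$ plus a polynomial in
$\varphi_2,\dots,\varphi_k$. So we may take $\hat U_1,\dots,\hat U_{n+1}$ as
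the unknowns, over $\R$ and over $\C$. Give $\hat U_k$ the weight $k$. Then
$\hat V_k$ is weighted homogeneous of weight $k$, and it equals
$\alpha\hat U_k$ plus a polynomial in the earlier unknowns.

Lagrange's inversion formula states that
$[t^N]g(\varphi(t))=\frac1N[x^{N-1}]\,g'(x)(x/\psi(x))^N$. Hence, up to
positive factors, the equations \eqref{E} are
\begin{equation}\label{EL}
[x^{n}]\,f_j'\hat U=0,\qquad [x^{n+1}]\,f_j'\hat V=0,\qquad j=1,\dots,d .
\end{equation}
By \eqref{normal}, and again up to positive factors, their leading part is
\begin{equation}\label{E0}
E^\circ=(\hat U_{r+1},\dots,\hat U_n,\ \hat V_{r+2},\dots,\hat V_{n+1}).
\end{equation}
It does not depend on $f$.

For $a\in\C^r$ and $b\in\C^{r+1}$ write
\[
U=1+a_1x+\dots+a_rx^r,\qquad V=1+b_1x+\dots+b_{r+1}x^{r+1},
\]
and define
\[
H(a)=\big([x^k]U^\alpha\big)_{r+2\le k\le n}.
\]
In the coordinates $a=(\hat U_1,\dots,\hat U_r)$ and
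$v=(\hat U_{r+1},\dots,\hat U_n,\hat V_{n+1})$, and after reordering its
components, $E^\circ$ has the form
\begin{equation}\label{block}
(a,v)\mapsto(\tilde H(a,v),v),\qquad \tilde H(a,0)=H(a).
\end{equation}

\section{The number of complex osculants}

In \S\S3--5 we take $n=2d-1$ and $m=2d+2$, and all osculants have this degree
and order. Thus
\[
r=d-1,\qquad \alpha=\frac{2d+1}{2d},\qquad \mu=d-\alpha(d-1)=\frac{d+1}{2d}.
\]
The twisted Wronskian $W=UV'-\alpha U'V$ has degree at most $2d-2$. We regard
its coefficients as a weighted homogeneous map of $(a,b)\in\C^{2d-1}$ to
$\C^{2d-1}$, where $a_k$ and $b_k$ have weight $k$. For the monic polynomials
$A(z)=z^{d-1}U(1/z)$ and $B(z)=z^dV(1/z)$, differentiation gives
\begin{equation}\label{rev}
zAB'-\alpha zA'B-\mu AB=-z^{2d-2}\,W(1/z).
\end{equation}

\begin{lemma}\label{finite}
Each of the maps $E^\circ$, $H$ and $W$ has the origin as its only complex
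zero. Their real degrees agree up to sign.
\end{lemma}

\begin{proof}
If $W=0$, then $V/U^\alpha$ is constant, so $V^{2d}=U^{2d+1}$. The
multiplicity of every root of $U$ is then divisible by $2d$. Since
$\deg U<2d$, we get $U=V=1$.

Put $D=V-U^\alpha=\sum_{k\ge1}D_kx^k$. Then $W=UD'-\alpha U'D$. So
$[x^{k-1}]W$ equals $kD_k$ plus a combination of $D_1,\dots,D_{k-1}$ with
polynomial coefficients. Scaling these combinations to zero does not change
the zero set. Hence $W$ has the same zeros and the same degree as
$(D_1,\dots,D_{2d-1})$. Now $D_1,\dots,D_d$ can replace $b$ as coordinates,
and $(D_{d+1},\dots,D_{2d-1})=-H(a)$. This proves the assertions for $H$.
Those for $E^\circ$ follow from \eqref{block} and the homotopy
$(\tilde H(a,\tau v),v)$, $0\le\tau\le1$.
\end{proof}

\begin{prop}\label{count}
A nondegenerate curve has $\binom{2d-1}{d}$ complex osculants, counted with
multiplicity, and they are simple for a generic curve. The local degrees of
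the real ones add up to $\pm\deg W$. The set $\mathcal N$ of $(2d+1)$-jets of
nondegenerate curves without a real osculant is open.
\end{prop}

\begin{proof}
By Lemma \ref{finite}, part 2 of Lemma \ref{lead} applies to $E$. It gives the
signed count, and by \eqref{E0} it gives the complex count
\[
\frac1{(2d)!}\cdot\frac{(2d-1)!}{(d-1)!}\cdot\frac{(2d)!}{d!}=\binom{2d-1}{d}.
\]
The equations \eqref{E} express the coefficients $[x^{2d}]f_j$ and
$[x^{2d+1}]f_j$ as polynomials in $\varphi$ and the lower coefficients of $f$.
So the variety of pairs (normalized jet, solution) is smooth, and these
equations cut it out transversally. By generic smoothness, a generic jet is a
regular value of the projection to the jets. This means that its solutions are
simple.

Finally, if normalized jets with real solutions converge, then these solutions
are bounded, and a limit point is a real solution for the limit jet. Hence
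$\mathcal N$ is open.
\end{proof}

\section{Curves without real osculants}

The proof of Theorem \ref{main1} uses three lemmas. The first explains the
choice of the curve \eqref{curve}.

\begin{lemma}\label{special}
Let $d\ge3$. If $f^*$ has a real osculant, then there are real monic
polynomials $A,B$ of degrees $d-1,d$, and a number $\sigma>0$, such that
\begin{equation}\label{AB}
zAB'-\alpha zA'B-\mu AB=-\sigma z .
\end{equation}
\end{lemma}

\begin{proof}
Put $K=2d-2$, $a_1=\hat U_1$ and $\beta=(2d+1)\kappa/3>0$. Note that
$\hat V_1=\alpha a_1$. For $j=2,3$ the equations \eqref{EL} read
\[
\hat U_K=d,\qquad \hat V_{K+1}=d\alpha a_1,\qquad
\hat U_{K-1}=0,\qquad \hat V_K=-\beta .
\]
For the other $j$ they read $\hat U_{2d-j}=\hat V_{2d+1-j}=0$. Thus, modulo
$x^{K+2}$,
\[
\hat U\equiv U+d\,x^K,\qquad \hat V\equiv V-\beta x^K+d\alpha a_1x^{K+1},
\]
where $U,V$ are real polynomials of degrees at most $d-1,d$. Substitute this
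in the identity $\hat U\hat V'-\alpha\hat U'\hat V=0$, taken modulo $x^{K+1}$.
Since the polynomial $W$ has degree at most $K$, we obtain
\[
W=K(\alpha d+\beta)\,x^{K-1}
+a_1\big((K-\alpha)\beta-\alpha d\,(K+2-K\alpha)\big)x^K .
\]
We have $d(K+2-K\alpha)=d+1$ and $K-\alpha=(4d^2-6d-1)/(2d)$. By the choice of
$\kappa$, we get $(K-\alpha)\beta=\alpha(d+1)$. So the coefficient of $x^K$
vanishes, and \eqref{rev} gives \eqref{AB} with $\sigma=K(\alpha d+\beta)$.
\end{proof}

The second lemma applies the residue theorem to a region bounded by
trajectories. This is a familiar device in the theory of complex polynomial
vector fields; see \cite{BD}.

\begin{lemma}\label{flux}
Let $P$ be a real polynomial with simple roots, and assume that the residue
$\rho(\xi)=1/P'(\xi)$ is real for every complex root $\xi$. Let $q<s$ be the
two largest real roots of $P$, and assume that $\rho(s)>|\rho(q)|$. Then there
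is a set $S$ of roots in the open upper half-plane such that
\[
-\tfrac12\rho(s)<\sum_{\xi\in S}\rho(\xi)<0 .
\]
\end{lemma}

\begin{proof}
Consider the flow $\dot z=P(z)$ on $\C$. It preserves the real axis and the
form $dz/P$. A root is a source if its residue is positive, and a sink
otherwise. Residues alternate in sign along the real axis, so $s$ is a source
and $q$ is a sink.

The function $\Lambda(z)=\sum_\xi\rho(\xi)\log|z-\xi|$ increases at unit speed
along nonconstant trajectories. It tends to $0$ at infinity, because
$\sum\rho(\xi)=0$. So it is bounded above outside any neighborhood of the
sinks. Therefore a nonconstant trajectory either converges to a sink or
escapes to infinity in finite time.

Near a real root $\xi$ use the holomorphic coordinate
\[
w_\xi=(z-\xi)\prod_{\eta\ne\xi}
\Big(\frac{z-\eta}{\xi-\eta}\Big)^{\rho(\eta)/\rho(\xi)},
\]
with principal branches. It is real on the real axis, it has derivative $1$ at
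$\xi$, and $dz/P=\rho(\xi)\,dw_\xi/w_\xi$. The trajectories that leave $s$
thus start as rays $\arg w_s=\theta$. Denote them by $\Gamma_\theta$. We have
$\Gamma_0=(s,\infty)$ and $\Gamma_\pi=(q,s)$. For $0<\theta<\pi$, the
trajectory $\Gamma_\theta$ lies in the open upper half-plane.

We claim that some $\Gamma_\theta$ with $0<\theta<\pi$ escapes. Suppose not.
The basins of the sinks are open and $(0,\pi]$ is connected, so $\Gamma_\theta$
converges to $q$ for all $\theta\in(0,\pi]$. Fix small $\theta_0,\delta>0$.
After a long time, the flow carries the arc $|w_s|=\delta$,
$\theta_0\le\arg w_s\le\pi$, to an arc near $q$ in the closed upper
half-plane. The imaginary part of $\int dz/P$ is the same on both arcs. Hence
$\rho(s)(\pi-\theta_0)\le|\rho(q)|\,\pi$, which is false for small $\theta_0$.
This proves the claim.

Let $\Gamma_\theta$ escape, and let $R$ be large. Form a positively oriented
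simple closed contour as follows. Go along $\Gamma_0$ from $|w_s|=\delta$ to
$|z|=R$. Follow the upper half of this circle to the point where
$\Gamma_\theta$ first reaches it. Return along $\Gamma_\theta$, and close up
along $|w_s|=\delta$.

The roots enclosed form a set $S_R$ in the open upper half-plane. The two
trajectories contribute $0$ to $\operatorname{Im}\oint dz/P$, the large arc
contributes $O(1/R)$, and the small arc contributes $-\rho(s)\theta$. Thus
\[
2\pi\sum_{\xi\in S_R}\rho(\xi)=-\rho(s)\theta+O(1/R).
\]
Since $0<\theta<\pi$, we may take $S=S_R$ for $R$ large.
\end{proof}

The third lemma turns the absence of osculants into a bound for arbitrary
approximants.

\begin{lemma}\label{metric}
If the $(2d+1)$-jet of $f$ belongs to $\mathcal N$, then \eqref{lower} holds
for some $c,h_0>0$.
\end{lemma}

\begin{proof}
Put $k=2d+1$. The set $\mathcal N$ is invariant under invertible affine maps
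of $\R^d$ and under regular reparametrizations. These change distances and
lengths by bounded factors. So we may assume that $f(x)=(x,g(x))$. Let
$\mathcal N$ contain the ball of radius $\eta$ around the jet of $f$.

Wherever a real polynomial curve of degree $2d-1$ has $p_1'\ne0$, it is
locally a graph over the first coordinate. The $k$-jet of that graph, at any
point, is not in $\mathcal N$. Indeed $p$ itself, after an affine change of
$t$, is an osculant there.

Below, $C$ denotes constants that depend only on $f$, and $h_0<1$ is small.
Let $h=|J|>0$, and let $\delta$ be the left side of \eqref{lower}. Let $T$ be
the Taylor polynomial of $g$ of degree $k$ at an endpoint of $J$. Every point
$(x,T(x))$ with $x\in J$ is within $\delta'=\delta+Ch^{k+1}$ of $p(\R)$. Put
\[
e(t)=(p_2(t),\dots,p_d(t))-T(p_1(t)),\qquad
Z=\{t:\ p_1(t)\in J,\ |e(t)|\le C\delta'\}.
\]
For suitable $C$, the closed $\delta'$-neighborhood of $p_1(Z)$ contains all
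points of $J$ at distance more than $\delta'$ from its ends.

The functions $\big(\frac1{p_1'}\frac d{dt}\big)^ie$, for $i\le k+1$, are
rational, with degrees bounded in terms of $d$. So there is $M=M(d)$ such that
$p_1(Z)$ is a union of at most $M$ points and open intervals of the following
kind. Each interval is the image of an interval in $Z$ on which $p_1'\ne0$,
and on which every component of each of these functions has constant sign. (If
$p_1$ is constant, then $p_1(Z)$ has at most one point.)

If $\delta'>h/(8M)$, then \eqref{lower} is clear for small $h_0$. Otherwise
one of the intervals, say $J_1$, has length at least
$(h-2\delta')/M-2\delta'\ge h/(2M)$. On $J_1$ regard $e$ as a function of
$x=p_1(t)$. Then $|e|\le C\delta'$, and the components of $e',\dots,e^{(k)}$
are monotone.

If $|u|\le B_0$ on an interval and $u'$ is monotone, the mean value theorem
gives $|u'|\le2B_0/\ell$ at distance more than $\ell$ from the ends. Apply
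this $k$ times with $\ell=|J_1|/(4k)$. At the midpoint of $J_1$ we obtain
$|e^{(i)}|\le C\delta'h^{-i}$ for $i\le k$. So the $k$-jet of the graph of $p$
at this point is within $C\delta'h^{-k}+Ch_0$ of the jet of $f$ at $0$. It
follows that $C\delta h^{-k}+Ch_0\ge\eta$, which gives \eqref{lower} for small
$h_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{count} and Lemma \ref{metric}, it suffices to show that
$f^*$ has no real osculant. Suppose it has one, and let $A,B,\sigma$ be as in
Lemma \ref{special}. Put $P=AB/\sigma$. Setting $z=0$ in \eqref{AB} shows that
$P(0)=0$. Dividing \eqref{AB} by $-zAB$ gives
\[
\frac1P=\alpha\frac{A'}A-\frac{B'}B+\frac\mu z .
\]
The right side has only simple poles, so $P$ has simple roots. The residue of
$1/P$ is $\alpha$ at the nonzero roots of $A$, and $-1$ at the nonzero roots
of $B$. At $0$ it is $\alpha+\mu$ if $A(0)=0$, and $\mu-1\in(-1,0)$ if
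$B(0)=0$.

The polynomial $P$ has odd degree and positive leading coefficient. Hence its
smallest and largest real roots have positive residues. Since $d$ is odd, $B$
has a real root, and the residue there is negative. So the two extreme real
roots are distinct, and one of them is nonzero and has residue $\alpha$.

Replacing $P(z)$ by $-P(-z)$ negates the roots and preserves their residues.
We may therefore assume that the largest real root has residue $\alpha$. The
next real root has a negative residue, of absolute value at most $1<\alpha$.
Thus Lemma \ref{flux} applies.

Let the resulting set $S$ contain $i$ roots of residue $\alpha$ and $j$ roots
of residue $-1$. Then $-\alpha/2<i\alpha-j<0$. The second inequality gives
$j\ge i+1$. Since $A$ is real of degree $d-1$, we have $i\le(d-1)/2$.
Therefore
\[
i\alpha-j\le-1+\frac i{2d}<-\frac34<-\frac\alpha2 ,
\]
a contradiction.
\end{proof}

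\begin{rem}
For $d=3$ there is a simpler example, which can be checked directly:
\[
f(x)=(x,\;x^2-x^6,\;x^3).
\]
The first component forces $\varphi=t+at^2+bt^3+ct^4+et^5$. The coefficients
of $t^6$ in the other two components give $c=-2ab-\frac13a^3$ and
$e=\frac12(1-b^2)-ac$. The coefficients of $t^7$ then give
\[
a\,(2a^4+10a^2b-15b^2-15)=0,\qquad 2a^4+6a^2b-3b^2=3 .
\]
If $a=0$, then $b^2=-1$. If $a\ne0$, then eliminating $a^2b$ gives
$4a^4+30b^2=-30$. So there is no real solution. By Proposition \ref{count} and
Lemma \ref{metric}, quintics cannot approximate this curve, or any curve with
a nearby $7$-jet, to the conjectured order $8$.
\end{rem}

\section{The signed number of real osculants}

We compute $\deg W$ from a deformation whose zeros are all real and explicit.
Put $L=2d-1$. For monic $A,B$ of degrees $d-1,d$, let
\[
G(A,B)=zA(z)B(z)-(z+\mu)\,A(z+\alpha)\,B(z-1).
\]
Since $\mu+(d-1)\alpha-d=0$, this polynomial has degree at most $L-1$. Its
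coefficients define a map $\R^L\to\R^L$. By Taylor's formula, the leading part
of this map is given by the left side of \eqref{rev}. By Lemma \ref{lead}, the
local degrees of the real zeros of $G$ add up to $\pm\deg W$.

A \emph{path} is a word with $d-1$ letters $\up$ and $d$ letters $\dn$. Its
\emph{vertices} are $\xi_0=0,\xi_1,\dots,\xi_L=-\mu$, where $\xi_k-\xi_{k-1}$
is $\alpha$ or $-1$ according as the $k$-th letter is $\up$ or $\dn$. Let
$\nu$ be the number of negative vertices. Let $\inv$ be the number of pairs
$(k,l)$ such that step $k$ is $\up$, step $l$ is $\dn$, and $\xi_k<\xi_l$.

\begin{lemma}\label{paths}
The zeros of $G$ correspond bijectively to the paths: the roots of $A$ are the
endpoints of the up steps, and the roots of $B$ are the endpoints of the down
steps. Every zero is regular. Up to a common sign, its local degree is
$(-1)^{\nu+\inv}$.
\end{lemma}

\begin{proof}
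Draw an arrow $\xi-\alpha\to\xi$ for each root $\xi$ of $A$, and an arrow
$\xi+1\to\xi$ for each root $\xi$ of $B$, with multiplicity. The equation
$G=0$ says that the heads together with $0$ form the same multiset as the
tails together with $-\mu$. Equivalently, the arrows form a walk from $0$ to
$-\mu$ together with some cycles. A cycle would give $i\alpha\in\mathbb Z$ for
some $1\le i\le d-1$, which is impossible. So the arrows form a single path.
Its vertices are distinct, and hence it is determined by $(A,B)$.

Near such a zero, the roots $\xi_1,\dots,\xi_L$ are coordinates. Put
$\Pi_k(z)=\prod_{0\le l\le L,\,l\ne k}(z-\xi_l)$. At the zero,
$\partial G/\partial\xi_k=\Pi_{k-1}-\Pi_k$. In the rest of the proof, the
signs $\pm$ depend only on $d$.

The $\Pi_k$ are monic of degree $L$. So the coefficient determinant of these
$L$ differences is $\pm$ that of $\Pi_0,\dots,\Pi_L$. Evaluation at the
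vertices shows that the latter is $\pm$ the Vandermonde determinant
\[
\Delta(\xi_0,\dots,\xi_L)=\xi_1\cdots\xi_L\,\Delta(\xi_1,\dots,\xi_L).
\]
Reorder the coordinates so that the roots of $A$ come first. The Jacobian and
$\Delta(\xi_1,\dots,\xi_L)$ change by the same sign. Passing from roots to
coefficients divides the Jacobian by $\pm$ the Vandermonde determinants of the
roots of $A$ and of $B$. What remains is
\[
\pm\,\xi_1\cdots\xi_L\prod_{k\text{ up},\ l\text{ down}}(\xi_k-\xi_l),
\]
which is nonzero and has the stated sign.
\end{proof}

\begin{lemma}\label{signsum}
The sum of $(-1)^{\nu+\inv}$ over all paths is $-\Cat(d/2-1)$ if $d$ is even,
and $0$ if $d$ is odd.
\end{lemma}

\begin{proof}
Let $l<k$, and let steps $l+1,\dots,k$ consist of $i$ up steps and $j$ down
steps. Then $\xi_k-\xi_l=i-j+i\eps$, where $0\le i\eps<1$. Hence
\begin{equation}\label{compare}
\xi_k>\xi_l\iff i\ge j .
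\end{equation}
The cyclically complementary segment has $d-1-i$ up steps and $d-j$ down
steps. It satisfies the condition in \eqref{compare} exactly when the original
segment does not. Two things follow. First, the order of the steps by their
endpoints, and hence $\inv$, is unchanged by cyclic rotation of the word.
Second, for $k\ge1$ we have $\xi_k<0$ if and only if $\xi_k\le\xi_L$. So $\nu$
is the rank of the last step in this order.

The $L$ rotations of a path are distinct, and on them $\nu$ takes each of the
values $1,\dots,L$ once. As $L$ is odd, they contribute $-(-1)^{\inv}$ in
total. By the cycle lemma \cite{DM}, exactly one rotation has the form $w\dn$,
where $w$ is a Dyck word. That is, $w$ has $r=d-1$ letters of each kind, and
no prefix of $w$ has more $\dn$ than $\up$. The final step is the lowest and
does not contribute to $\inv$.

Sort the letters of $w$ by their endpoints. This is a form of the zeta map of
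$q,t$-Catalan theory \cite{Ha}. By \eqref{compare}, the letters are sorted by
the integer height of their endpoints, with ties broken by time. View $w$ as
the walk around a rooted plane tree with $r$ edges. Let $c_0,\dots,c_r$ be the
numbers of children of its vertices, in breadth-first order. The sorted word
is
\[
\dn^{c_0}\up\,\dn^{c_1}\up\cdots\up\,\dn^{c_r}.
\]
The breadth-first sequences of plane trees are exactly those with sum $r$ and
with $c_0+\dots+c_{k-1}\ge k$ for $k\le r$, and each arises once. So we obtain
once each \emph{ballot word}, meaning a word with $r$ letters of each kind in
which no prefix has more $\up$ than $\dn$. The statistic $\inv$ counts the
pairs in this word in which $\up$ precedes $\dn$.

A ballot word begins with $\dn$ and ends with $\up$. Group its other positions
in the pairs $(2,3),\dots,(2r-2,2r-1)$. Before each pair, the excess of $\dn$
over $\up$ is odd, and hence positive. So exchanging the letters of the first
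mixed pair is an involution on ballot words, and it changes $\inv$ by one.

In the words without a mixed pair, every pair is $\dn\dn$ or $\up\up$, and
$\inv$ is even. Such words exist only for odd $r$. They correspond to ballot
words with $(r-1)/2$ letters of each kind, and there are $\Cat((r-1)/2)$ of
these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Combine Proposition \ref{count} with Lemmas \ref{paths} and \ref{signsum}.
\end{proof}

Table \ref{tab} gives the first values. The case $d=6$ shows that the signed
count can force real osculants when the parity of the complex count does not.

\begin{table}[ht]
\centering
$\begin{array}{l|rrrrrrr}
d&2&3&4&5&6&7&8\\ \hline
\text{complex osculants}&3&10&35&126&462&1716&6435\\
\text{real osculants, at least}&1&0&1&0&2&0&5
\end{array}$
\caption{Osculants of degree $2d-1$ of a generic curve in $\R^d$}
\label{tab}
\end{table}

\section{Interpolation in degrees up to $3d-3$}

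We return to the general notation of \S\ref{coord}. For $n\ge2d$, the system
\eqref{E0} has more unknowns than equations. We construct a regular real zero
of it.

\begin{lemma}\label{regular}
If $n\ge2d$, then $H$ has a regular real zero.
\end{lemma}

\begin{proof}
We first show the following. Let $g_0,\dots,g_{2r}$ be numbers with
$(-1)^lg_l>0$. Then there are points $0=\xi_0<\xi_1<\dots<\xi_{2r+1}=1$ such
that the step function equal to $g_l$ on $(\xi_l,\xi_{l+1})$ is orthogonal on
$[0,1]$ to all polynomials of degree less than $2r$. With $g_{2r+1}=0$, the
orthogonality says that
\begin{equation}\label{mom}
\sum_{l=1}^{2r+1}(g_{l-1}-g_l)\,\xi_l^k=0,\qquad k=1,\dots,2r .
\end{equation}

For $g_l=(-1)^l$ this is the classical property of the Chebyshev nodes. Indeed,
put $z=(1-\cos\theta)/2$, and note that
$\operatorname{sign}\sin(2r+1)\theta$ is orthogonal on $[0,\pi]$ to the sine
polynomials of degree at most $2r$.

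Now move the values linearly from $(-1)^l$ to $g_l$. The Jacobian of
\eqref{mom} in $\xi_1,\dots,\xi_{2r}$ is a nonzero multiple of a Vandermonde
determinant, so solvability is an open condition. It is also a closed
condition. For if two points merged in a limit, the limiting step function
would be nonzero and would have fewer than $2r$ sign changes. It could not be
orthogonal to the polynomial with simple roots at those sign changes. This
proves the assertion.

Take $g_{2i}=\mu+i\eps>0$ and $g_{2i-1}=-(r-i+1)\eps<0$. The coefficients in
\eqref{mom} are then $1$ for odd $l$ and $-\alpha$ for even $l$. Put
\[
U=\prod_{i=1}^{r}(1-\xi_{2i}x),\qquad V=\prod_{i=0}^{r}(1-\xi_{2i+1}x).
\]
Since $n\le2r$, equation \eqref{mom} shows that the coefficients of
$x,\dots,x^n$ in $\log V-\alpha\log U$ vanish. As functions of the $\xi_l$,
these coefficients have independent differentials, again by Vandermonde. So
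they also have independent differentials as functions of $(a,b)$.

At this point, and modulo $x^{n+1}$, the differential of $V-U^\alpha$ is
$U^\alpha$ times that of $\log V-\alpha\log U$. Hence the coefficients of
$x,\dots,x^n$ in $V-U^\alpha$ also vanish and have independent differentials.
Those of index at least $r+2$ are the components of $-H(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
If $n<d$, then $m(n,d)=n+1$, and ordinary interpolation suffices.

Let $n\ge d$, and consider first order $n+2$. The equations are the first
family in \eqref{EL}, in the unknowns $\hat U_1,\dots,\hat U_n$. Their leading
part $(\hat U_{r+1},\dots,\hat U_n)$ has a regular zero at the origin. By
Lemmas \ref{lead} and \ref{interp}, order $n+2$ is attained. This settles the
degrees $d\le n\le2d-2$. Together with Theorem \ref{main1}, it also proves
part 2.

If $n=2d-1$ and $d$ is even, then Theorem \ref{main3} gives an isolated real
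zero of $E$ with nonzero local degree, and Lemma \ref{interp} applies.

If $2d\le n\le3d-3$, then $m(n,d)=n+3$. By Lemma \ref{regular} and
\eqref{block}, $E^\circ$ has a regular real zero. Lemmas \ref{lead} and
\ref{interp} complete the proof.
\end{proof}

Our results do not decide the pairs $(n,d)$ with $n>3d-3$, and they give no
counterexample in the plane. Two questions remain. Does the conjecture fail in
some even dimension? Can the order that is attainable for all generic curves
be smaller than $m(n,d)-1$?

\begin{thebibliography}{99}

\bibitem{BHS} C. de Boor, K. H\"ollig and M. Sabin, High accuracy geometric
Hermite interpolation, \emph{Comput. Aided Geom. Design} 4 (1987), 269--278.

\bibitem{BD} B. Branner and K. Dias, Classification of complex polynomial
vector fields in one complex variable, \emph{J. Difference Equ. Appl.} 16
(2010), 463--517.

\bibitem{Br} T. Brysiewicz, Necklaces count polynomial parametric osculants,
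arXiv:1807.03408.

\bibitem{DM} A. Dvoretzky and Th. Motzkin, A problem of arrangements,
\emph{Duke Math. J.} 14 (1947), 305--313.

\bibitem{EG} A. Eremenko and A. Gabrielov, The Wronski map and Grassmannians
of real codimension 2 subspaces, \emph{Comput. Methods Funct. Theory} 1
(2001), 1--25.

\bibitem{Ha} J. Haglund, \emph{The $q,t$-Catalan Numbers and the Space of
Diagonal Harmonics}, University Lecture Series 41, Amer. Math. Soc., 2008.

\bibitem{HK} K. H\"ollig and J. Koch, Geometric Hermite interpolation,
\emph{Comput. Aided Geom. Design} 12 (1995), 567--580.

\bibitem{JKKZ} G. Jakli\v c, J. Kozak, M. Krajnc and E. \v Zagar, On geometric
interpolation by planar parametric polynomial curves, \emph{Math. Comp.} 76
(2007), 1981--1993.

\bibitem{Ko} J. Kozak, On planar polynomial geometric interpolation,
\emph{J. Approx. Theory} 283 (2022).

\bibitem{KZ} J. Kozak and E. \v Zagar, On geometric interpolation by
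polynomial curves, \emph{SIAM J. Numer. Anal.} 42 (2004), 953--967.

\bibitem{MS} K. M{\o}rken and K. Scherer, A general framework for
high-accuracy parametric interpolation, \emph{Math. Comp.} 66 (1997),
237--260.

\bibitem{Ra93} A. Rababah, Taylor theorem for planar curves, \emph{Proc. Amer.
Math. Soc.} 119 (1993), 803--810.

\bibitem{Ra95} A. Rababah, High order approximation method for curves,
\emph{Comput. Aided Geom. Design} 12 (1995), 89--102.

\bibitem{Wa} X. Wang, Grassmannian, central projection, and output feedback
pole assignment of linear systems, \emph{IEEE Trans. Automat. Control} 41
(1996), 786--794.

\bibitem{XS} L. Xu and J. Shi, Geometric Hermite interpolation for space
curves, \emph{Comput. Aided Geom. Design} 18 (2001), 817--829.

\end{thebibliography}

\end{document}
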